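# Gauge invariant nonlinear transport in mesoscopic conductors beyond the Hartree approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the weakly nonlinear current-voltage characteristic of a multiterminal conductor with exchange and correlation included to all orders. The expansion in the interaction converges below an explicit threshold, down to zero temperature. The second-order conductance keeps its scattering form, but the Pauli principle removes the action of each channel on itself. At any bias, the zero-temperature current fixes the leading thermal correction. For two spin-polarized single-channel contacts, the linear conductance determines the current through third order in the voltage. The magnetic-field asymmetry, which Hartree theory places at second order, then begins at fourth order. A double dot shows that this order is attained.

*Introduction –* A voltage applied to a mesoscopic conductor redistributes its charge, and the resulting potential acts back on the transmission. Christen and Büttiker [1], building on Ref. [2], showed that this feedback is needed if the current is to depend on voltage differences only. They expressed the second-order conductance through characteristic potentials in the Hartree approximation. Their theory has been carried to higher orders in the voltage and to the Hartree-Fock level [3]. It predicts that the two-terminal rectification coefficient is not even in the magnetic field [4,5], as observed in spin-degenerate dots [6]. The prediction includes a quantum Hall antidot with one spin-polarized channel per contact [4].

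Less is known beyond mean-field theory. Fermi-liquid methods [7] give the current to third order for the Anderson model and its multilevel versions [8–10], and to higher order for the interacting resonant level [11]. These results use the special structure of the models. For a general geometry the steady state is known to exist at weak interaction [12], and a Landauer formula has been established up to errors of second order in the interaction [13].

In this Letter we treat an arbitrary geometry and an arbitrary two-body interaction, and obtain three results:

1. The exact zero-temperature second-order conductance, Eq. (14), with a constraint, Eq. (16), that Hartree theory violates.
2. An identity between temperature and voltage derivatives that holds at any bias, Eq. (19).
3. The characteristic of a single-channel conductor through third order, Eqs. (21) and (22), and the absence of a field asymmetry to that order, Eq. (23).

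All three hold to every order in the interaction, and for the summed series under condition (4).

Several ingredients have precedents. Tree expansions of the steady state are used in Ref. [12]. Occupation-dependent scattering and the phase-space argument are those of Fermi-liquid theory [7]. Antisymmetry of the vertex, and a link between the $T^2$ and $V^2$ corrections, have been exploited for the Anderson model [9]. For Ohmic impurity models the $T^2$ correction is known to be a second derivative with respect to the bias [14].

*Interacting conductor –* We set $\hbar=e=k_B=1$ and measure energies from the equilibrium Fermi level. The conductor has finitely many orbitals $d_j$, with spin included in $j$. Contact $\alpha$ carries finitely many channels $a\in\alpha$, and the two spin directions count as different channels. A gate is a contact without channels. The Hamiltonian is

$$
H=\sum_a\int dE\,E\,\chi_a^\dagger\chi_a+\sum_{jk}h_{jk}d_j^\dagger d_k+\sum_{ja}(d_j^\dagger\eta_{ja}+{\rm h.c.})+\frac\lambda2\sum_{klmn}v_{klmn}d_k^\dagger d_l^\dagger d_nd_m .
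\tag{1}
$$

Here $\chi_a(E)$ are lead operators, $\eta_{ja}=\int dE\,W_{ja}(E)\chi_a(E)$, and $v_{klmn}=v_{lknm}=v_{mnkl}^*$. For the Coulomb interaction, $v$ is built from the Green's function of the Poisson equation with all contacts grounded.

The electrostatic potentials $U_\gamma$ of the contacts enter through $h=h^{(0)}+\sum_\gamma U_\gamma w_\gamma$ and $W_{ja}(E)=W^{(0)}_{ja}(E-U_\alpha)$. The matrix $w_\gamma$ represents the solution of the Laplace equation that equals one on contact $\gamma$ and zero on the others. Thus $\sum_\gamma w_\gamma=1$.

Channel $a$ is fed with a Fermi function $f_a$ of chemical potential $\mu_a$ and temperature $T_a$. Physically $\mu_a=U_\alpha=V_\alpha$, but we shall also vary these parameters independently. A common shift of all $\mu_a$ and $U_\gamma$ amounts to adding a multiple of the particle number to $H$. The theory is therefore exactly gauge invariant.

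We make two assumptions.

(i) $W(E)$ is analytic in a strip around the real axis, and uniformly square integrable along lines parallel to that axis.

(ii) There is no bound state at $\lambda=0$. That is, $G_0^r=(E-h-\sum_a\Sigma_a)^{-1}$ exists for all real $E$, where $(\Sigma_a)_{jk}=\int dE'\,W_{ja}(E')W_{ka}^*(E')/(E-E'+i0)$.

At $\lambda=0$, each operator $z=d_j$ or $\eta_{ja}$ can then be expanded in incoming scattering states,

$$
z(t)=\sum_b\int dE\,\varphi_{zb}(E)\,e^{-iEt}\chi_b^{\rm in}(E).
\tag{2}
$$

The amplitude is $\varphi_{jb}=(G_0^rW)_{jb}$ for $d_j$, and $W_{ja}\delta_{ab}+(\Sigma_aG_0^rW)_{jb}$ for $\eta_{ja}$.

By (i), $\Sigma_a$ is the Fourier transform of an exponentially decaying function, so it is analytic and bounded in a strip. By (ii), the same holds for $G_0^r$ in a narrower strip. The amplitudes and their $U$-derivatives thus inherit property (i). In particular they are bounded on the real axis with all their derivatives, and the anticommutators $\{z(t),d_k^\dagger(0)\}$ decay exponentially.

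*The steady state –* We start from the Gaussian state in which the $\chi_b^{\rm in}$ have occupations $f_b$, and switch on the interaction at time $t_0$. The Heisenberg operators obey

$$
\hat z(t)=z(t)-i\lambda\sum_{klmn}v_{klmn}\int_{t_0}^t dt'\,\{z(t),d_k^\dagger(t')\}\,\hat d_l^\dagger(t')\hat d_n(t')\hat d_m(t').
\tag{3}
$$

Iteration expresses $\hat d_j$ as a sum over ternary trees. The term of order $\lambda^\nu$ is a weighted integral over products of $2\nu+1$ free operators of unit norm. The weights do not depend on the $\mu_b$ or $T_b$.

Let $\omega_\nu$ be their total absolute value, maximized over $j$, and define

$$
\bar v=\max_k\sum_{lmn}|v_{klmn}|,\qquad \tau=\max_j\sum_k\int_0^\infty dt\,|\{d_j(t),d_k^\dagger(0)\}| .
$$

Then $\omega_0=1$ and $\omega_{\nu+1}\le|\lambda|\bar v\tau\sum_{\nu_1+\nu_2+\nu_3=\nu}\omega_{\nu_1}\omega_{\nu_2}\omega_{\nu_3}$. There are $\binom{3\nu}{\nu}/(2\nu+1)\le(27/4)^\nu$ ternary trees with $\nu$ vertices. The series therefore converges in norm, uniformly in $t_0$, if

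$$
|\lambda|\,\bar v\,\tau<4/27 .
\tag{4}
$$

Its sum is the unique bounded solution of the Volterra equation (3). One more integration gives $\hat\eta_{ja}$. The limit $t_0\to-\infty$ exists by dominated convergence and is stationary. It defines the current

$$
I_a=i\sum_j\langle\hat\eta_{ja}^\dagger\hat d_j-\hat d_j^\dagger\hat\eta_{ja}\rangle
$$

entering from channel $a$.

We shall need derivatives of this series. Since (4) is strict, the bound survives two changes of the kernel in Eq. (3). We may add to its modulus a small multiple of the moduli of finitely many $U$-derivatives, and we may multiply it by $e^{\epsilon(t-t')}$ with small $\epsilon>0$. The time span of a product is at most the total length of its branches. Hence the weights and their $U$-derivatives stay summable when multiplied by any power of $\nu$ and of the time span.

By Wick's theorem, the average of a product is $\pm\det C$. The rows $p$ label its creation operators and the columns $p'$ its annihilation operators. Up to an anticommutator that does not depend on the $f_b$,

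$$
C_{pp'}=\sum_b\int\frac{dx}{4\cosh^2(x/2)}\int_{-\infty}^{\mu_b+T_bx}dE\;\varphi_{pb}^*(E)\,\varphi_{p'b}(E)\,e^{iE(t_p-t_{p'})}.
\tag{5}
$$

This is smooth in $\mu_b$, $U_\gamma$ and $T_b$, including at $T_b=0$, and it is even in $T_b$. Its derivatives grow at most as a power of $|t_p-t_{p'}|$.

A derivative of $\det C$ has polynomially many terms in $\nu$. Each contains a bounded number of differentiated entries and one minor. The minor is again the average of a product of operators, and is bounded by the product of their norms.

It follows that *the currents are infinitely differentiable in all $\mu_b,T_b,U_\gamma$ and even in each $T_b$, and their series in $\lambda$ may be differentiated term by term.*

*The screened scattering matrix –* Define $\psi_{jb}(E)=\langle\{\hat d_j(0),\chi_b^{{\rm in}\dagger}(E)\}\rangle$. A product in the series for $\hat d_j$ has one more annihilation operator than creation operators. Its contribution to $\psi_{jb}$ is, up to a sign, the determinant of $C$ bordered by the extra row $\varphi_{p'b}(E)e^{-iEt_{p'}}$. Thus $\psi$ has the smoothness just established, also as a function of $E$.

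The equation of motion of the leads integrates to

$$
\hat\chi_b(E)=\chi_b^{\rm in}(E)-i\int_{-\infty}^0dt\,e^{iEt}\,[W^\dagger(E)\hat d(t)]_b ,
\tag{6}
$$

as a distribution in $E$. Since $\hat\chi_b^\dagger(E)$ anticommutes with $\hat d_j(0)$, we find $\psi=G^rW$, where $G^r$ is the exact retarded Green's function of the biased conductor. We introduce

$$
s(E)=1-2\pi i\,W^\dagger\psi=1-2\pi i\,W^\dagger G^rW .
\tag{7}
$$

Let $\langle\hat d_k^\dagger(0)\hat d_j(t)\rangle=\int dE\,\rho^<_{jk}e^{-iEt}$, and define $\rho^>$ likewise with the opposite order of the operators. Then $G^r-G^a=-2\pi i(\rho^<+\rho^>)$. Inserting Eq. (6) into the current gives the Meir-Wingreen formula [15],

$$
I_a=2\pi\int dE\,\big[W^\dagger\big(f_a\rho^>-(1-f_a)\rho^<\big)W\big]_{aa}.
\tag{8}
$$

We now normal order $\hat d_j$ with respect to the incoming state. The linear term is $\sum_b\int dE\,\psi_{jb}\chi_b^{\rm in}$. The other terms contain $q\ge1$ creation and $q+1$ annihilation operators, with antisymmetrized kernels $R_q$ that are vectors in $j$.

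At a given order in $\lambda$ only finitely many $q$ occur. Each kernel is bounded, being a weighted integral of amplitudes $\varphi$ times averages of the remaining operators. Terms with different $q$ are uncorrelated. Order by order, therefore, $\rho^<=\psi f\psi^\dagger+N^<$ and $\rho^>=\psi(1-f)\psi^\dagger+N^>$, where $f={\rm diag}(f_b)$ and

$$
N^<(E)=\sum_{q\ge1}\int\frac{R_qR_q^\dagger}{q!\,(q+1)!}\,\delta\Big(E-\sum_{i=0}^qE_i+\sum_{i=1}^qE_i'\Big)\prod_{i=0}^qf(E_i)\prod_{i=1}^q[1-f(E_i')].
\tag{9}
$$

The integral runs over the $2q+1$ energies and their channel indices. To obtain $N^>$ one exchanges $f$ and $1-f$. Equations (7) and (8) now give

$$
I_a=\sum_b\int\frac{dE}{2\pi}|s_{ab}|^2(f_a-f_b)+2\pi\int dE\,\big[W^\dagger\big(f_aN^>-(1-f_a)N^<\big)W\big]_{aa},
\tag{10}
$$

$$
1-ss^\dagger=4\pi^2\,W^\dagger(N^<+N^>)W .
\tag{11}
$$

In equilibrium, detailed balance in Eq. (9) gives $f_aN^>=(1-f_a)N^<$. Hence all currents vanish at any common $\mu$ and $T$, whatever the $U_\gamma$.

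*The leading nonlinearity –* Let all temperatures be zero and $|\mu_b|\le V$. In Eq. (9) the $2q+1$ quantities $V-E_i$ and $V+E_i'$ are non-negative and add up to $(2q+1)V-E$. The $q$th term thus vanishes for $E>(2q+1)V$ and is $O[(|E|+V)^{2q}]$. The same holds for $N^>$ with $E\to-E$.

At each order in $\lambda$, the last term of Eq. (10) is consequently $O(V^3)$, and $1-ss^\dagger=O(E^2+V^2)$. Both quantities can be written in terms of $I_a$ and $s$, so they are smooth and their series can be differentiated term by term. Their lower Taylor coefficients therefore vanish exactly, for every $U$.

Let $P_\alpha$ project on the channels of contact $\alpha$. Summing Eq. (10) over $a\in\alpha$, we obtain

$$
I_\alpha=\sum_\beta\int_0^{V_\beta}\frac{dE}{2\pi}\,{\rm Tr}\big[\delta_{\alpha\beta}P_\alpha-P_\beta s^\dagger P_\alpha s\big]+O(V^3).
\tag{12}
$$

To first order in its arguments, the scattering matrix is

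$$
s=s_0\Big[1+iEQ+i\sum_\gamma U_\gamma Y_\gamma+i\sum_c\mu_c\Phi_c\Big].
\tag{13}
$$

Here $s_0$ is unitary and $Q$, $Y_\gamma$, $\Phi_c$ are Hermitian, because $ss^\dagger=1$ to this order. All are evaluated in equilibrium and given by convergent series. The matrix $\Phi_c$ describes the effect of electrons added to channel $c$. It is the multichannel form of Nozières' interaction parameter [7].

Writing $I_\alpha=\sum_\beta G_{\alpha\beta}V_\beta+\sum_{\beta\gamma}G_{\alpha\beta\gamma}V_\beta V_\gamma+O(V^3)$ and inserting Eq. (13) into Eq. (12), we find

$$
G_{\alpha\beta\gamma}=\frac1{4\pi i}\,{\rm Tr}\Big\{[P_\beta,\,s_0^\dagger P_\alpha s_0]\Big(\delta_{\beta\gamma}Q+2Y_\gamma+2\sum_{c\in\gamma}\Phi_c\Big)\Big\}.
\tag{14}
$$

Gauge invariance gives $Q+\sum_\gamma Y_\gamma+\sum_c\Phi_c=0$. The sum rules $\sum_\alpha G_{\alpha\beta\gamma}=\sum_\gamma(G_{\alpha\beta\gamma}+G_{\alpha\gamma\beta})=0$ follow. In the theory of Ref. [1], the role of $Y_\gamma+\sum_{c\in\gamma}\Phi_c$ is played by scattering from the characteristic potential of contact $\gamma$.

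The exact matrices obey a further constraint. At $T_c=0$, Eq. (5) gives

$$
\partial_{\mu_c}C_{pp'}=\big[\varphi_{pc}(\mu_c)e^{-i\mu_ct_p}\big]^*\,\big[\varphi_{p'c}(\mu_c)e^{-i\mu_ct_{p'}}\big],
\tag{15}
$$

which has rank at most one. Differentiate the bordered determinant for $\psi_{jc}(E)$ row by row, at fixed $E$. At $E=\mu_c$ each differentiated row is a multiple of the border row, so every term vanishes. Hence the $c$th column of $\partial_{\mu_c}s=is_0\Phi_c$ is zero. Since $\Phi_c$ is Hermitian,

$$
(\Phi_c)_{ac}=(\Phi_c)_{ca}=0\qquad\text{for all }a .
\tag{16}
$$

Electrons added to a channel do not alter the scattering of that same channel at its Fermi level. In particular, if contact $\beta$ has a single channel, the $\Phi$ term drops out of $G_{\alpha\beta\beta}$.

The first order in $\lambda$ shows what Hartree theory misses. To this order Eq. (3) changes $h$ by the Hartree-Fock term, and

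$$
\delta h_{km}=\lambda\sum_{ln}(v_{klmn}-v_{klnm})\langle d_l^\dagger d_n\rangle,\qquad \delta s=-2\pi i\,s\,\varphi^\dagger\,\delta h\,\varphi ,
\tag{17}
$$

where $\varphi=G_0^rW$ and we used $W^\dagger G_0^r=s\varphi^\dagger$. Therefore

$$
(\Phi_c)_{ab}=-2\pi\lambda\sum_{klmn}v_{klmn}\,\varphi_{ka}^*\varphi_{lc}^*\,(\varphi_{mb}\varphi_{nc}-\varphi_{mc}\varphi_{nb})+O(\lambda^2).
\tag{18}
$$

The first term is the potential generated by the injectivity of channel $c$. The second is the exchange term, which cancels it for $a=c$ or $b=c$. Equation (16) states that the cancellation persists to all orders.

*Temperature and voltage –* Equation (15) also has a consequence far from equilibrium. For every channel $c$, and for arbitrary values of all chemical potentials and of the other temperatures,

$$
\frac{\partial^2I_a}{\partial T_c^2}=\frac{\pi^2}3\,\frac{\partial^2I_a}{\partial\mu_c^2}\qquad\text{at }T_c=0 .
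\tag{19}
$$

The derivatives are taken at fixed $U$, with the full response of the charges in the conductor included.

It suffices to prove Eq. (19) for one determinant. For any parameter $\theta$,

$$
\partial_\theta^2\det C=\sum_{pp'}\frac{\partial\det C}{\partial C_{pp'}}\,\partial_\theta^2C_{pp'}+\frac{d^2}{d\xi^2}\det(C+\xi\,\partial_\theta C)\Big|_{\xi=0}.
$$

For $\theta=T_c$ the last term vanishes because $\partial_{T_c}C=0$ at $T_c=0$. For $\theta=\mu_c$ it vanishes because a determinant is affine along a direction of rank one. The distribution of $x$ in Eq. (5) has variance $\pi^2/3$, so $\partial_{T_c}^2C=(\pi^2/3)\partial_{\mu_c}^2C$ at $T_c=0$. This proves Eq. (19).

At a common temperature, evenness in each $T_c$ then gives

$$
I_a(T)=I_a(0)+\frac{\pi^2T^2}6\sum_c\partial_{\mu_c}^2I_a(0)+O(T^4).
$$

The Sommerfeld formula of free electrons thus survives the interaction at any bias, although the scattering is then inelastic. Each channel, including each spin direction, must be given its own chemical potential.

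For the current at a finite time $t-t_0$, Eq. (19) holds at *any* $\lambda$. Indeed, the Dyson series of nested commutators has weights bounded by $({\rm const}\,|\lambda|(t-t_0))^\nu/\nu!$, and the same proof applies. Outside the range (4), the identity therefore holds for the steady current whenever the long-time limit commutes with these derivatives.

As a check at strong coupling, consider the symmetric Anderson model. Its Fermi-liquid self-energy [8], written with spin-dependent chemical potentials, gives a backscattered current of one spin proportional to

$$
\Delta\Big[(\mu-u\mu')^2+\frac{\Delta^2}{12}+\frac{\pi^2T^2}3\Big]+\frac{u^2\Delta}2\Big[\frac{\Delta^2}3+\frac{\Delta'^2}2+\frac{4\pi^2T^2}3\Big].
$$

Here $\mu$ and $\Delta$ are the mean and the difference of the two chemical potentials, primes refer to the opposite spin, and $1+u$ is the Wilson ratio. Applying $(\pi^2/6)\sum_c\partial_{\mu_c}^2$ gives $\pi^2\Delta(1+2u^2)/3$. This is the coefficient of $T^2$ for every $u$, including the Kondo limit $u=1$.

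*Rectification of a single-channel conductor –* Consider two contacts with one channel each, any number of gates, and a common temperature. Set $\mu=(\mu_1+\mu_2)/2$ and $\Delta=\mu_1-\mu_2$, and denote by $g_n(\mu,T,U)$ the Taylor coefficients of $I=I_1=-I_2$ in $\Delta$. We have shown that $g_0=0$. The coefficient $g_1\equiv G$ is the linear conductance.

Since $\partial_{\mu_1}^2+\partial_{\mu_2}^2=\frac12\partial_\mu^2+2\partial_\Delta^2$, Eq. (19) becomes

$$
(n+1)(n+2)\,g_{n+2}=\frac3{2\pi^2}\,\partial_T^2g_n-\frac14\,\partial_\mu^2g_n\qquad\text{at }T=0 .
\tag{20}
$$

The cases $n=0,1,2$ give, at $T=0$,

$$
g_2=0,\qquad g_3=\frac{\partial_T^2G}{4\pi^2}-\frac{\partial_\mu^2G}{24},\qquad \partial_T^2g_2=8\pi^2g_4 .
\tag{21}
$$

We now insert the physical values $U_\gamma=V_\gamma$, $\mu=(V_1+V_2)/2$ and $\Delta=\Delta V=V_1-V_2$. The result is

$$
I=G\,\Delta V+g_3\,\Delta V^3+g_4\,\Delta V^2(\Delta V^2+4\pi^2T^2)+O\big[\Delta V^2(|\Delta V|+T)^3\big],
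\tag{22}
$$

where $G$ is taken at temperature $T$, and $g_3$, $g_4$ at $T=0$. Each term is gauge invariant.

Through third order, the characteristic is thus fixed by the function $G(\mu,T,U)$ of linear response. The zero-temperature rectification coefficient is $G_{111}=\frac12\partial_\mu G+\partial_{U_1}G$. Without gates it reduces to $\frac12(\partial_{U_1}G-\partial_{U_2}G)$. No injectivity appears.

Reversing the magnetic field $B$ replaces $h$, $W$ and $v$ by their complex conjugates. We use the Onsager-Casimir relation of linear response, $G_{\alpha\beta}(B)=G_{\beta\alpha}(-B)$ [16]. With $G=-G_{12}=-G_{21}$, it makes $G$ even in $B$ for all $\mu$, $T$ and $U$. By Eq. (21), $g_3$ is even as well. Hence

$$
I(B)-I(-B)=[g_4(B)-g_4(-B)]\,\Delta V^2(\Delta V^2+4\pi^2T^2)+O\big[\Delta V^2(|\Delta V|+T)^3\big].
\tag{23}
$$

At zero temperature the asymmetry is absent at second and third order. The second-order asymmetry that Hartree theory gives for such a conductor comes from the interaction of a channel with itself. This statement concerns the expansion at zero bias, and does not exclude that Hartree theory is useful at larger voltages.

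*Chiral double dot –* To show that Eq. (23) cannot be improved, we take two dots with interaction $\lambda\,d_1^\dagger d_1d_2^\dagger d_2$ and

$$
W=\frac{e^{-E^2/\Lambda^2}}{\sqrt{2\pi}}\begin{pmatrix}1&1\\0&\sqrt2\end{pmatrix},\qquad
h=\begin{pmatrix}\varepsilon_1&\pm i/\sqrt2\\ \mp i/\sqrt2&\varepsilon_2\end{pmatrix}.
\tag{24}
$$

The rows of $W$ refer to the dots and its columns to the channels. The two signs correspond to $\pm B$. Assumption (ii) holds because $WW^\dagger$ is positive definite.

We work at $T=0$ and to first order in $\lambda$, where $N^{<}$ and $N^{>}$ vanish. The part of $\delta h$ due to states below $\mu_2$ is an equilibrium potential and gives a transmission that is even in $B$. The remainder comes from the states of channel 1 between $\mu_2$ and $\mu_1$. By Eq. (17) it contributes $(2\pi)^{-1}\int_{\mu_2}^{\mu_1}\!dE\int_{\mu_2}^{\mu_1}\!dE'\,K$ to the current, with

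$$
K=4\pi\lambda\,{\rm Im}\big[s_{21}^*s_{22}\,(\varphi_2\wedge\varphi_1')^*\,(\varphi_1\wedge\varphi_1')\big].
\tag{25}
$$

Here $\varphi_b$ is the $b$th column of $\varphi$, a prime means evaluation at $E'$, and $\wedge$ is the determinant of two vectors.

The kernel $K$ involves only energies near the Fermi level and has a smooth limit as $\Lambda\to\infty$, which we now take. The matrix $G_0^r$ is then triangular. For $-B$, channel 1 never reaches the second dot, so $\varphi_1\wedge\varphi_1'=0$ and $K=0$.

For $+B$, let $x=E-\varepsilon_1$ and $y=E-\varepsilon_2$, and put $t=-i/(x+i)$, $r=x/(x+i)$, $\kappa=1/(y+i)$. Then

$$
\sqrt{2\pi}\,\varphi_1=(it,\sqrt2\,\kappa t),\qquad \sqrt{2\pi}\,\varphi_2=(it,\sqrt2\,\kappa r),\qquad s_{21}^*s_{22}=t^*r=i\zeta ,
$$

with $\zeta=x/(1+x^2)$. This gives

$$
K=\frac{2\lambda}\pi\,|t|^2|t'|^2\,{\rm Im}\big[(i\zeta\kappa'^*-|r|^2\kappa^*)(\kappa'-\kappa)\big].
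$$

Only the part symmetric in $E$ and $E'$ contributes. Using $d\kappa/dE=-\kappa^2$, its leading term is

$$
\frac\lambda\pi\,(E-E')^2\,|t|^4|\kappa|^4\Big(\zeta+y\frac{d\zeta}{dx}+\frac{d|r|^2}{dx}\Big).
$$

For $x=1$ and $y=0$ at the Fermi level this equals $\lambda(E-E')^2/4\pi$. To leading order in $\lambda$ and $\Delta V$ we obtain

$$
I(B)-I(-B)=\frac{\lambda\,\Delta V^4}{48\pi^2}.
\tag{26}
$$

By continuity, the coefficient in Eq. (23) is nonzero for large finite $\Lambda$ and small $\lambda\ne0$.

The Hartree approximation gives a different power. For $+B$ the second dot acquires the charge $\Delta V/2\pi$, which shifts $\varepsilon_1$ and changes $|t|^2$ by $\lambda\Delta V/4\pi$. For $-B$ it acquires none. A shift of $\varepsilon_2$ leaves $|t|^2$ unchanged, so the Hartree asymmetry is $\lambda\Delta V^2/8\pi^2$.

If the electrons carry spin, the opposite spin supplies a direct term without an exchange partner. Half of the Hartree asymmetry then survives at first order in $\lambda$. The restriction to one channel per contact in Eq. (23) is therefore necessary.

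*Conclusion –* The gauge invariant scattering form of the second-order conductance is exact at zero temperature, provided the characteristic potentials are replaced by matrices that respect the Pauli principle. The same principle ties the thermal correction to the voltage dependence at any bias. In a spin-polarized single-channel conductor it removes the magnetic-field asymmetry through third order, which could be tested by polarizing the contacts of a single-mode dot.

We have proved the steady-state results under condition (4). They persist at any stronger coupling to which the transport coefficients continue analytically from $\lambda=0$. Such a continuation is the usual premise of Fermi-liquid theory, and we have not proved it here.
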